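\documentclass[12pt]{article}
\usepackage{enumerate,amsfonts,amsmath,amssymb}

\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\S{\mathfrak{S}}
\def\T{\mathfrak{T}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}

\newcounter{lemma} \newcounter{theorem} \newcounter{corol} \newcounter{remark}
\newenvironment{lemma}{\par\smallskip\refstepcounter{lemma}\textbf{Lemma \thelemma.}\ \itshape}{\par\smallskip}
\newenvironment{theorem}{\par\smallskip\refstepcounter{theorem}\textbf{Theorem \thetheorem.}\ \itshape}{\par\smallskip}
\newenvironment{corollary}{\par\smallskip\refstepcounter{corol}\textbf{Corollary \thecorol.}\ \itshape}{\par\smallskip}
\newenvironment{remark}{\par\smallskip\refstepcounter{remark}\textbf{Remark \theremark.}\ }{\par\smallskip}

\begin{document}

\title{Differentiability of quantum dynamical semigroups in the energy-constrained diamond norm:\\ an elementary proof}
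\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}

\begin{abstract}
Shirokov and Holevo characterized the generators of those quantum dynamical semigroups which are differentiable with respect to the energy-constrained diamond norm. We give a short self-contained proof of their theorem. It rests on one inequality for a single channel, which eliminates the reference system and reduces the question to the action of the generator on the operators $|\chi\rangle\langle\tau_0|$, where $\tau_0$ is a ground state vector. The same proof shows that their sufficient condition, growth of the norm of the generator as $o(\sqrt{E})$, is also necessary.
\end{abstract}

\section{Introduction}

The energy-constrained diamond norm (ECD norm) $\|\cdot\|^G_{\diamond,E}$ of Shirokov \cite{SCT} and Winter \cite{W} (see also \cite{Pir}) compares quantum channels on inputs of mean energy at most $E$, which may be entangled with a reference system. It has become a standard means of estimating the speed of Markovian evolutions with unbounded generators \cite{BD,vL,W}.

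Shirokov and Holevo \cite[Theorem 1]{SH} determined when such an evolution is differentiable in this norm.\footnote{Statements of \cite{SH} are numbered as in the arXiv version of December 2018.} If $S$ is the generator and $R$ the reference system, differentiability is equivalent to continuity of $S\otimes\id_R$ on pure states of bounded energy. It is also equivalent to uniform continuity on all subnormalized states of bounded energy together with the relation $\|S\|^G_{\diamond,E}=o(E)$. Moreover, it holds whenever $\|S\|^G_{\diamond,E}=o(\sqrt{E})$.

Their proof, the only one known to us, has three parts. To derive differentiability, an integral formula is established for states of finite Schmidt rank and extended by density. The norm is then reduced to a supremum over pure states with both marginals of bounded energy, and two external compactness results make an equicontinuity argument possible. The converse is deduced from a description of the ECD norm completion of the space of Hermitian preserving completely bounded maps \cite{SPM}. Finally, the $o(\sqrt{E})$ condition is handled by a separate continuity bound.

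The purpose of this note is to prove the whole theorem without any of these tools. We use the fact that the deviation of a channel from the identity, on arbitrary entangled inputs, is controlled by a single operator on the input space (Lemma \ref{key}). After that only the polarization identity and an energy cutoff are needed. At no extra cost, the argument shows that the $o(\sqrt{E})$ condition is necessary, and that continuity has to be checked at just one state, with no reference system.

The ingredients have predecessors. Splitting a channel into a dominant Kraus operator and a remainder bounded by the loss of normalization is the usual picture behind the standard form of a generator \cite[Section II]{SHW}; see \cite{QAD} for a recent use of such a splitting in dimension-free estimates. Recovering the no-event part of a generator from its values on rank one operators with one vector fixed is a classical device, cf. \cite{AB,Dav,Hol}. Small high-energy perturbations of a ground state serve as test states in \cite[Lemma 9]{SH}, for generators of standard form, and energy cutoffs are used in \cite{SPM}. Our contribution is to apply the first two ideas at a fixed time $t>0$, where all operators are bounded, and to obtain from them an estimate uniform in $t$.

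\section{Preliminaries}

\subsection{Notation}

All Hilbert spaces are separable. We write $\T(\H)$ for the trace class on $\H$, $\S(\H)$ for the set of states, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The system $A$ and the reference system $R$ are infinite-dimensional, $\H_{AR}=\H_A\otimes\H_R$ and $\rho_A=\Tr_R\rho$. An operator $B$ defined on $\H_A$ acts on $\H_{AR}$ as $B\otimes I_R$, and the factor $I_R$ is omitted.

A \emph{channel} is a completely positive trace preserving linear map $\Phi$ on $\T(\H_A)$. We rely on three textbook facts: $\|XY^*\|_1\leq\|X\|_2\|Y\|_2$; partial traces do not increase the trace norm; and every channel has a Stinespring representation \cite{St}
\begin{equation}\label{st}
\Phi(\sigma)=\Tr_F\, U\sigma U^*,\qquad U:\H_A\rightarrow\H_A\otimes\H_F\ \textrm{ an isometry}.
\end{equation}
In particular, channels are contractions of $\T(\H_A)$.

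As in \cite[Section 3]{SH}, the energy observable of $A$ is
$$
G=\sum_{k=0}^{+\infty}E_k|\tau_k\rangle\langle\tau_k|,\qquad 0=E_0\leq E_1\leq\ldots,\qquad E_k\rightarrow+\infty,
$$
where $\{\tau_k\}$ is an orthonormal basis of $\H_A$. The energy of a positive operator $\sigma=\sum_i|\varphi_i\rangle\langle\varphi_i|$ is $\Tr\,\sigma G=\sum_i\|\sqrt{G}\varphi_i\|^2\in[0,+\infty]$. Put $P_n=\sum_{k<n}|\tau_k\rangle\langle\tau_k|$. Throughout, $n$ is so large that $E_n>0$. Then
\begin{equation}\label{tail}
\|(I_A-P_n)\varphi\|^2\leq\|\sqrt{G}\varphi\|^2/E_n,\qquad \varphi\in\D(\sqrt{G}).
\end{equation}

\subsection{The ECD norm and generators}

For $E>0$ let
$$
\T_E\doteq\{\rho\in\T(\H_{AR})\,|\,\rho\geq0,\ \Tr\rho\leq1,\ \Tr\rho_AG\leq E\},
$$
and let $\widehat{\S}_E$ be the set of pure states in $\T_E$. The ECD norm of a Hermitian preserving map $\Theta$ is
$$
\|\Theta\|^G_{\diamond,E}\doteq\sup\left\{\|\Theta\otimes\id_R(\rho)\|_1\,|\,\rho\in\T_E,\ \Tr\rho=1\right\}.
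$$

A \emph{quantum dynamical semigroup} is a strongly continuous semigroup $\{\Phi_t\}_{t\geq0}$ of channels. Put $\Delta_t\doteq(\Phi_t-\id_A)/t$. The generator $S$ and the map $S\otimes\id_R$ are given by
\begin{equation}\label{gen}
S(\sigma)=\lim_{t\rightarrow0^+}\Delta_t(\sigma),\qquad S\otimes\id_R(\rho)=\lim_{t\rightarrow0^+}\Delta_t\otimes\id_R(\rho)
\end{equation}
wherever these limits exist in the trace norm.\footnote{On finite sums $\sum_i\sigma_i\otimes\omega_i$ with $\sigma_i\in\D(S)$ the second limit is $\sum_iS(\sigma_i)\otimes\omega_i$, in agreement with \cite{SH}. See also Remark \ref{conv} below.} Any assertion about $S\otimes\id_R$ on a set includes the assertion that it is defined there. Following \cite{SH}, the semigroup is called \emph{differentiable w.r.t. the ECD norm} if $S\otimes\id_R$ is defined on all states with $\Tr\rho_AG<+\infty$ and
\begin{equation}\label{dif}
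\lim_{t\rightarrow0^+}\|\Delta_t-S\|^G_{\diamond,E}=0\quad\textrm{for some }E>0.
\end{equation}

The semigroup law will enter only through the standard inequality
\begin{equation}\label{mv}
\|\Delta_t(\sigma)\|_1\leq\|S(\sigma)\|_1,\qquad \sigma\in\D(S),\ t>0.
\end{equation}
It follows by letting $m\rightarrow\infty$ in the telescoping identity $\Delta_t=\frac{1}{m}\sum_{j=0}^{m-1}\Phi_{jt/m}\Delta_{t/m}$.

\subsection{An inequality for a single channel}

\begin{lemma}\label{key}
Given a channel $\Phi$ and a unit vector $\tau\in\H_A$, define a bounded operator $L$ on $\H_A$ by $L\varphi=\left[(\Phi-\id_A)(|\varphi\rangle\langle\tau|)\right]\tau$. Then
\begin{equation}\label{key-in}
\|(\Phi-\id_A)\otimes\id_R(XY^*)\|_1\leq 2\|LX\|_2\|Y\|_2+2\|X\|_2\|LY\|_2
\end{equation}
for all Hilbert--Schmidt operators $X$ and $Y$ on $\H_{AR}$.
\end{lemma}

\emph{Proof.} Take $U$ from (\ref{st}). The vector $e=(\langle\tau|\otimes I_F)U\tau\in\H_F$ has norm at most $1$, so we may put
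$$
M=(I_A\otimes\langle e|)\,U,\qquad W=\left(I_A\otimes\sqrt{I_F-|e\rangle\langle e|}\,\right)U.
$$
Then $\Phi(\sigma)=M\sigma M^*+\Tr_FW\sigma W^*$ and $M^*M+W^*W=I_A$. By the choice of $e$ we have $M\varphi=\left[\Tr_F|U\varphi\rangle\langle U\tau|\right]\tau$, that is, $M=I_A+L$. Hence
$$
(\Phi-\id_A)\otimes\id_R(XY^*)=LX(MY)^*+X(LY)^*+\Tr_F\,WX(WY)^*.
$$
Since $\|M\|\leq1$, the first two terms have trace norms at most $p=\|LX\|_2\|Y\|_2$ and $q=\|X\|_2\|LY\|_2$. Further,
$$
\|WX\|_2^2=\|X\|_2^2-\|MX\|_2^2\leq2\|X\|_2\|LX\|_2,
$$
and likewise for $Y$. So the third term has trace norm at most $2\sqrt{pq}\leq p+q$. $\square$

\section{Differentiability of quantum dynamical semigroups w.r.t. the ECD norm}

Suppose that $\D(S)$ contains every pure state of finite energy. By polarization it contains $|\varphi\rangle\langle\psi|$ for all $\varphi,\psi\in\D(\sqrt{G})$. We can therefore define a nonincreasing sequence in $[0,+\infty]$ by
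\begin{equation}\label{bn}
b_n\doteq\sup\left\{\left.\frac{\|S(|\chi\rangle\langle\tau_0|)\|_1}{\|\sqrt{G}\chi\|}\;\right|\;\chi\in\D(\sqrt{G}),\ P_n\chi=0,\ \chi\neq0\right\}.
\end{equation}

\begin{theorem}\label{main}
For a quantum dynamical semigroup $\Phi_t$ whose generator $S$ is defined on every pure state of finite energy, the following five conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Phi_t$ is differentiable w.r.t. the ECD norm;
\item for some $E>0$ the map $S\otimes\id_R$ is continuous on $\widehat{\S}_E$;
\item for every $E>0$ the map $S\otimes\id_R$ is uniformly continuous on $\T_E$, and $\|S\|^G_{\diamond,E}=o(E)$ as $E\rightarrow+\infty$;
\item $\|S\|^G_{\diamond,E}=o(\sqrt{E})$ as $E\rightarrow+\infty$;
\item $b_n\rightarrow0$ as $n\rightarrow\infty$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{SH} is the statement $\rm(iv)\Rightarrow(i)\Leftrightarrow(ii)\Leftrightarrow(iii)$, under the assumption that $\D(S)$ contains all states of finite energy.\smallskip

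\emph{Proof.} A uniform limit of continuous maps is continuous, so $\rm(i)\Rightarrow(ii)$. Since $\widehat{\S}_E\subset\T_E$, also $\rm(iii)\Rightarrow(ii)$. It remains to show that each of (ii) and (iv) implies (v), and that (v) implies (i), (iii) and (iv).\smallskip

\emph{Each of} (ii) \emph{and} (iv) \emph{implies} (v). Let $\chi$ be as in (\ref{bn}) with $\|\chi\|<1$, and let $a=\sqrt{1-\|\chi\|^2}$. The unit vectors $a\tau_0+i^k\chi$, $k=0,1,2,3$, define pure states $\omega_k$ of energy $\|\sqrt{G}\chi\|^2$, and
\begin{equation}\label{pol}
a\,S(|\chi\rangle\langle\tau_0|)=\frac14\sum_{k=0}^3i^{-k}S(\omega_k).
\end{equation}
Conditions (ii) and (iv) apply to these states after tensoring with a fixed pure state of $R$.

Assume (ii). Take any sequence $\chi_n$ with $P_n\chi_n=0$ and $\|\sqrt{G}\chi_n\|^2=E$. By (\ref{tail}), $\chi_n\rightarrow0$. Thus for $\chi=\chi_n$ we have $a\rightarrow1$ and $\omega_k\rightarrow|\tau_0\rangle\langle\tau_0|$, so the four operators $S(\omega_k)$ have a common limit. As $\sum_ki^{-k}=0$, formula (\ref{pol}) gives $S(|\chi_n\rangle\langle\tau_0|)\rightarrow0$. Since the sequence was arbitrary, (v) holds.

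Assume (iv). Normalize $\chi$ by $\|\chi\|^2=1/2$, so that $\|\sqrt{G}\chi\|^2\geq E_n/2$. Then (\ref{pol}) gives
$$
b_n\leq\sqrt2\sup_{E\geq E_n/2}\|S\|^G_{\diamond,E}/\sqrt{E}\;\rightarrow\;0 .
$$

\emph{Condition} (v) \emph{implies} (i), (iii) \emph{and} (iv). Consider only those $n$ for which $b_n$ is finite. Put $L_t\varphi=\left[\Delta_t(|\varphi\rangle\langle\tau_0|)\right]\tau_0$. Dividing (\ref{key-in}) for $\Phi=\Phi_t$ by $t$, we see that it holds with $\Delta_t$ and $L_t$ in place of $\Phi-\id_A$ and $L$.

Let $c_n$ be the norm of the linear map $\varphi\mapsto S(|\varphi\rangle\langle\tau_0|)$ on the finite-dimensional space $P_n\H_A$. By (\ref{mv}) and (\ref{bn}),
\begin{equation}\label{split}
\|L_t\varphi\|\leq\|S(|\varphi\rangle\langle\tau_0|)\|_1\leq c_n\|P_n\varphi\|+b_n\|\sqrt{G}\varphi\|,\qquad\varphi\in\D(\sqrt{G}).
\end{equation}
If $XX^*\in\T_E$ and $\Tr_RXX^*=\sum_i|\varphi_i\rangle\langle\varphi_i|$, then $\|BX\|_2^2=\sum_i\|B\varphi_i\|^2$ for every bounded $B$ on $\H_A$. So (\ref{split}) and the triangle inequality in $\ell^2$ yield
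\begin{equation}\label{hs}
\|L_tX\|_2\leq c_n\|P_nX\|_2+b_n\sqrt{E}.
\end{equation}
In particular, $\|L_tX\|_2\leq f(E)\doteq\inf_n(c_n+b_n\sqrt{E})$, and $f(E)=o(\sqrt{E})$ by (v).

Now fix $E>0$. For $\rho\in\T_E$ put $X=\sqrt{\rho}$, $Y=P_nX$ and $Z=X-Y$. The operators $YY^*$ and $ZZ^*$ lie in $\T_E$, since $P_n$ commutes with $G$. We have $\|Z\|_2\leq\sqrt{E/E_n}$ by (\ref{tail}) and $\|L_tZ\|_2\leq b_n\sqrt{E}$ by (\ref{hs}). Applying Lemma \ref{key} to $\rho=XX^*$ and to both terms of $\rho-P_n\rho P_n=ZX^*+YZ^*$, we get for all $t>0$
\begin{gather}
\|\Delta_t\otimes\id_R(\rho)\|_1\leq4f(E),\label{whole}\\
\|\Delta_t\otimes\id_R(\rho-P_n\rho P_n)\|_1\leq\delta_n\doteq4b_n\sqrt{E}+4f(E)\sqrt{E/E_n}.\label{cut}
\end{gather}
The remaining part is a finite sum, $P_n\rho P_n=\sum_{j,k<n}|\tau_j\rangle\langle\tau_k|\otimes\rho_{jk}$ with $\|\rho_{jk}\|_1\leq1$. Therefore (\ref{cut}) implies
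$$
\sup_{\rho\in\T_E}\|(\Delta_t-\Delta_s)\otimes\id_R(\rho)\|_1\leq2\delta_n+\sum_{j,k<n}\|(\Delta_t-\Delta_s)(|\tau_j\rangle\langle\tau_k|)\|_1 .
$$
For fixed $n$ the last sum tends to zero as $s,t\rightarrow0^+$, because $|\tau_j\rangle\langle\tau_k|\in\D(S)$. Also $\delta_n\rightarrow0$. By the Cauchy criterion, $\Delta_t\otimes\id_R$ converges uniformly on $\T_E$. As $E$ was arbitrary, this proves (i), with (\ref{dif}) valid for every $E>0$. Letting $t\rightarrow0^+$ in (\ref{whole}) gives $\|S\|^G_{\diamond,E}\leq4f(E)$, which proves (iv). Finally, (iii) follows from (iv) and the fact that a uniform limit of Lipschitz maps is uniformly continuous. $\square$

\begin{remark}\label{conv}
The theorem does not depend on the convention (\ref{gen}) for $S\otimes\id_R$. One could instead apply $S$ to each entry of the matrix of $\rho$ in an orthonormal basis of $\H_R$, or extend by continuity from finite sums of product operators. In deriving (v) we used only product states, on which all these definitions agree. Under (v) the limit in (\ref{gen}) exists on $\T_E$, and hence acts on matrix entries by $S$. It is also the only continuous extension, since $P_n\rho P_n\rightarrow\rho$ within $\T_E$.
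\end{remark}

The derivation of (v) from (ii) used continuity at a single point. Thus we have also proved the following

\begin{corollary}\label{point}
Under the assumption of Theorem \ref{main}, the semigroup is differentiable w.r.t. the ECD norm if and only if, for some $E>0$, the restriction of $S$ to the pure states of $A$ of energy at most $E$ is continuous at $|\tau_0\rangle\langle\tau_0|$.
\end{corollary}

Condition (v) is easy to test for generators of the standard (GKLS) form
\begin{equation}\label{gkls}
S(|\varphi\rangle\langle\psi|)=\sum_k|V_k\varphi\rangle\langle V_k\psi|+|K\varphi\rangle\langle\psi|+|\varphi\rangle\langle K\psi|,\qquad\varphi,\psi\in\D(\sqrt{G}),
\end{equation}
where $K$ and $V_k$ are linear operators on $\D(\sqrt{G})$ with $\sum_k\|V_k\varphi\|^2=-2\Re\langle\varphi|K\varphi\rangle$. Recall that $K$ is \emph{$\sqrt{G}$-infinitesimal} if for every $b>0$ there is $c$ such that $\|K\varphi\|\leq c\|\varphi\|+b\|\sqrt{G}\varphi\|$ on $\D(\sqrt{G})$.

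\begin{corollary}\label{standard}
A quantum dynamical semigroup whose generator satisfies (\ref{gkls}) is differentiable w.r.t. the ECD norm if and only if $K$ is $\sqrt{G}$-infinitesimal.
\end{corollary}

In \cite[Corollary 1]{SH} the ``only if'' part is obtained for $\sqrt{G}$-bounded $K$, and the remaining case is left open in \cite[Remark 6]{SH}.\smallskip

\emph{Proof.} Let $\kappa=\|K\tau_0\|$. By the Cauchy--Schwarz inequality,
$$
\sum_k\|V_k\chi\|\|V_k\tau_0\|\leq2\sqrt{\kappa\|\chi\|\|K\chi\|}\leq\tfrac12\|K\chi\|+2\kappa\|\chi\|.
$$
So $\|S(|\chi\rangle\langle\tau_0|)\|_1$ differs from $\|K\chi\|$ by at most $\frac12\|K\chi\|+3\kappa\|\chi\|$. In view of (\ref{tail}), condition (v) holds if and only if the supremum of $\|K\chi\|/\|\sqrt{G}\chi\|$ over the vectors $\chi$ in (\ref{bn}) tends to zero. If it does, then $K$ is $\sqrt{G}$-infinitesimal by the splitting used in (\ref{split}). The converse follows from (\ref{tail}). $\square$

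\begin{remark}
Lemma \ref{key} depends on complete positivity, and we do not apply it to the powers $S^k$. The higher order expansions in \cite[Section 4]{SH} are not considered here.
\end{remark}

\section{Examples}

In both examples $H=G^{\alpha}$ with $0<\alpha\leq1/2$. Since $\D(\sqrt{G})\subseteq\D(H)$, the product rule shows that the generator is defined on all pure states of finite energy.

\subsection{The unitary group $e^{-iHt}$}

Let $\Phi_t(\sigma)=e^{-iHt}\sigma e^{iHt}$. As $H\tau_0=0$, we have $S(|\chi\rangle\langle\tau_0|)=-i|H\chi\rangle\langle\tau_0|$, and so $b_n=E_n^{\alpha-1/2}$. The group is therefore differentiable w.r.t. the ECD norm exactly when $\alpha<1/2$. This is the threshold found in \cite[Section 5.1]{SH}.

\subsection{Decay to the ground state}

Let
$$
\Phi_t(\sigma)=e^{-Ht}\sigma e^{-Ht}+|\tau_0\rangle\langle\tau_0|\,\Tr\left[(I_A-e^{-2Ht})\sigma\right].
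$$
Here $S(|\chi\rangle\langle\tau_0|)=-|H\chi\rangle\langle\tau_0|$, and again the semigroup is differentiable w.r.t. the ECD norm exactly when $\alpha<1/2$.

This example also shows that the constant $2$ in Lemma \ref{key} is optimal. Take $\tau=\tau_0$, so that $L=e^{-Ht}-I_A$. Let $X=Y$ be the product of $|\tau_n\rangle\langle\tau_n|$ and a pure state of $R$. With $r=\exp(-tE_n^{\alpha})$, the two sides of (\ref{key-in}) equal $2(1-r^2)$ and $4(1-r)$, and their ratio tends to $1$ as $t\rightarrow0^+$.

\end{document}
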